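\documentclass[11pt,a4paper]{amsart}

\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsfonts}
\usepackage{amssymb}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\card}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\newtheorem*{remarks*}{Remarks}

\renewcommand{\theenumi}{\roman{enumi}}

\begin{document}

\title[Gaps between Frobenius angles]{On gaps between Frobenius angles and completely decomposable Jacobians over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the genus of a curve over $\FF_q$ having no Frobenius angle in a given interval, and we find the order of magnitude of the logarithm of the largest such genus. We deduce that a curve whose Jacobian is isogenous to a product of elliptic curves has genus at most $q^{O(q^{1/4})}$, where the previous bound was $q^{O(q^{1/2})}$. We also prove that the exponent $1/4$ is the best one that the positivity of the numbers of places can give.
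\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\label{sec_intro}

We pursue three related goals. The first concerns the largest genus $g_q$ of a curve over the finite field $\FF_q$ whose Jacobian is \emph{completely decomposable}, that is, isogenous over $\FF_q$ to a product of elliptic curves. All our curves are smooth, projective and absolutely irreducible. We prove that
$$
g_q \leq c_q^{6}\, q^{3\pi\sqrt{2}\, q^{1/4}}, \quad \text{where} \quad c_q = \frac{q^{1/2}+1}{q^{1/2}-1}
$$
(Theorem \ref{Split}). Whether curves with completely decomposable Jacobian have bounded genus was asked over the complex numbers by T. Ekedahl and J.-P. Serre \cite{ES}. Over $\FF_q$ they do, by the work of M. Tsfasman and S. Vl\u{a}du\c{t} \cite{TV} and of Serre \cite{Serre97}. I. Duursma and J.-Y. Enjalbert \cite{DE} found that $g_2 = 26$, and the best general estimate up to now was
$$
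g_q \leq 510\, q^{8 q^{1/2}+3} \log q,
$$
due to N. Elkies, E. Howe and C. Ritzenthaler \cite[Cor. 1.4]{EHR}. Their argument rests on the \emph{number} of Frobenius angles of elliptic curves, which is of order $q^{1/2}$. Ours rests on their \emph{position}. Since the trace $2q^{1/2}\cos\theta$ of an elliptic curve is an integer, and since the cosine is flat at the origin, these angles leave out an interval whose length is of order $q^{-1/4}$.

This leads to our second goal, the study of the largest genus $G_q(I)$ of a curve over $\FF_q$ with no Frobenius angle in a given open arc $I$ of $\RR/2\pi\ZZ$. Maximizing the genus, and the number of points, under such a constraint is Problem 3 of \cite{DE}. The number $G_q(I)$ is finite by \cite{TV} and \cite{Serre97}. For the number of points, it is shown in \cite{DE} that a curve with no angle in the particular interval $(\pi/h, 3\pi/h)$ has at most $q^{h/2}+1$ rational points. We show that for \emph{every} arc $I$ of length $6\pi/h$, with $h \geq 4$ an integer,
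$$
G_q(I) \leq c_q^{6} \cos(\pi/h)\, q^{(h-1)/2}
$$
(Theorem \ref{Gap}). The Suzuki curves, for $h = 4$, and the Ree curves, for $h = 6$, meet this bound asymptotically, constant included. Now fix $q$, and let the length $\delta$ of $I$ tend to $0$. Then $\log_q G_q(I)$ has exact order $1/\delta$, wherever the arc is placed, and if its centre is fixed,
$$
\frac{2\pi + o(1)}{\delta} \leq \log_q G_q(I) \leq \frac{3\pi + o(1)}{\delta}
$$
(Theorem \ref{Order}). Among curves of bounded gonality, the right constant is exactly $\pi$.

The third goal is to find how far arguments based on the zeta function can go. The integer linear program of \cite[\S 3]{EHR} asks for the largest dimension $g_q^{*}$ of a product of elliptic curves for which the numbers of places of all degrees, computed as if the product were a Jacobian, are nonnegative. Thus $g_q \leq g_q^{*}$. Our upper bound is valid for $g_q^{*}$, and we prove in Theorem \ref{Virtual} that
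$$
g_q^{*} \geq \tfrac{1}{10}\, q^{\frac{1}{2} q^{1/4}} \quad \text{if} \quad q \geq 625.
$$
Hence $\log_q g_q^{*}$ has exact order $q^{1/4}$. Two questions are not settled here: we do not find the true order of $g_q$ itself, and we do not find the exact constant between $2\pi$ and $3\pi$ for curves of arbitrary gonality.

The text is arranged as follows. Section \ref{sec_gaps} deals with gaps. After fixing the notation in $\S$ \ref{subsec_pos}, we compare in $\S$ \ref{subsec_kernels} the coefficients of two trigonometric polynomials. The upper bounds of $\S$ \ref{subsec_upper} come from Serre's method of explicit formulas \cite{Serre83}, applied to a combination of these two polynomials in which one stays at the origin and the other is moved to the centre of the gap. The lower bounds of $\S$ \ref{subsec_lower} come from Hermitian curves.

Section \ref{sec_split} deals with products of elliptic curves. The upper bound for $g_q^{*}$ is proved in $\S$ \ref{subsec_elliptic}, and the lower bound in $\S$ \ref{subsec_virtual}. In $\S$ \ref{subsec_compare} we set them beside the earlier results.

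\section{Gaps between Frobenius angles}
\label{sec_gaps}

\subsection{Positivity conditions}
\label{subsec_pos}

Let $A/\FF_q$ be an abelian variety of dimension $g$. By Weil's theorem, the eigenvalues of its Frobenius endomorphism are of the form $q^{1/2}e^{i\theta_j}$, $1 \leq j \leq 2g$. The elements $\theta_j$ of $\RR/2\pi\ZZ$ are the \emph{Frobenius angles}, or simply the \emph{angles}, of $A$. Counted with multiplicity, they are stable under $\theta \mapsto -\theta$. The angles of a curve are those of its Jacobian. For $n \in \ZZ$ we put
$$
s_n = \sum_{j=1}^{2g} e^{in\theta_j} = \sum_{j=1}^{2g} \cos n\theta_j .
$$
Like Y. Aubry, S. Haloui and G. Lachaud \cite[\S 3]{AHL}, we attach to any $A$ the numbers
$$
N_n = q^n + 1 - q^{n/2} s_n, \qquad B_n = \frac{1}{n} \sum_{d \mid n} \mu(n/d)\, N_d \qquad (n \geq 1),
$$
where $\mu$ is the M\"obius function. When $A$ is the Jacobian of a curve $C$, they count the points of $C$ over $\FF_{q^n}$ and the places of $C$ of degree $n$. A Jacobian therefore satisfies the condition
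\begin{equation}
\label{CondB}
\tag{\textbf{B}}
B_n \geq 0 \quad \text{for every} \quad n \geq 1.
\end{equation}
Since $N_n = \sum_{d \mid n} d B_d$, Condition \eqref{CondB} implies $N_n \geq 0$ for every $n$. Throughout this section we write $x = q^{-1/2}$, so that $c_q = (1+x)/(1-x)$. If $n \geq 1$ and $N_n \geq 0$, then
\begin{equation}
\label{OneSided}
s_n \leq q^{n/2} + q^{-n/2} \leq (1+x^2)\, q^{n/2}.
\end{equation}
Let $F(\theta) = \sum_{n \in \ZZ} f(n) e^{in\theta}$ be a trigonometric polynomial, with $f$ real and even. For any $\theta_0$, we have the \emph{explicit formula}
\begin{equation}
\label{Explicit}
\sum_{j=1}^{2g} F(\theta_j - \theta_0) = 2g\, f(0) + 2 \sum_{n \geq 1} f(n) \cos(n\theta_0)\, s_n .
\end{equation}
The difficulty in using it is that \eqref{OneSided} bounds $s_n$ on one side only, while the factors $\cos n\theta_0$ have both signs.

\subsection{Two kernels}
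\label{subsec_kernels}

Fix an integer $h \geq 4$, and let $\alpha = \pi/h$. Define two sequences on $\ZZ$ by
$$
u(n) = \begin{cases} \sin n\alpha & \text{if } 0 \leq n \leq h, \\ 0 & \text{otherwise,} \end{cases}
\qquad v(n) = u(n-1)\,u(n)\,u(n+1).
$$
They are nonnegative and invariant under $n \mapsto h-n$. Their supports are $\{1, \dots, h-1\}$ and $\{2, \dots, h-2\}$ respectively. Put
$$
U(\theta) = \sum_{n} u(n) e^{in\theta}, \qquad V(\theta) = \sum_{n} v(n) e^{in\theta},
$$
and introduce the positive constants
$$
b = 3 - 4\sin^2\alpha, \qquad \lambda = \cos\alpha - \cos 3\alpha.
$$

\begin{lemma}
\label{UV}
We have
\begin{align}
\label{IdU}
(\cos\theta - \cos\alpha)\, U(\theta) &= \frac{\sin\alpha}{2}\, (1 + e^{ih\theta}), \\
\label{IdV}
(\cos\theta - \cos 3\alpha)\, V(\theta) &= \frac{b\lambda}{4}\, U(\theta).
\end{align}
\end{lemma}

\begin{proof}
Multiplication by $\cos\theta - \cos\beta$ acts on the sequence $f$ of coefficients by
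$$
D_\beta f(n) = \tfrac12 \bigl( f(n-1) + f(n+1) \bigr) - f(n) \cos\beta ,
$$
and $D_\beta$ multiplies the sequence $(\sin n\beta')_{n \in \ZZ}$ by $\cos\beta' - \cos\beta$. Hence $D_\alpha u(n) = 0$, except for $n = 0$ and $n = h$, where the value is $(\sin\alpha)/2$. This is \eqref{IdU}. Next, for $-1 \leq n \leq h+1$,
$$
v(n) = \sin n\alpha \,(\sin^2 n\alpha - \sin^2\alpha) = \tfrac14 (b \sin n\alpha - \sin 3n\alpha);
$$
notice that all three expressions vanish for $n = -1, 0, 1$ and for $n = h-1, h, h+1$. Thus $D_{3\alpha} v(n) = (b\lambda/4)\, u(n)$ if $0 \leq n \leq h$. For the other values of $n$, both sides are zero.
\end{proof}

The two kernels are
$$
K = \frac{2}{h}\, U \overline{U} = \sum_{n} k(n) e^{in\theta}, \qquad
H = \frac{8}{bh}\, V \overline{U} = \sum_{n} \eta(n) e^{in\theta}.
$$
We also put
$$
\sigma(n) = \frac{\sin\alpha}{h}\, u(\card{n}).
$$

\begin{lemma}
\label{Kernels}
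The sequences $k$ and $\eta$ are real and even, and the following properties hold.
\begin{enumerate}
\item
\label{KR1}
$K(\theta) \geq 0$ for every $\theta$, and $H(\theta) \leq 0$ outside the arc $(-3\alpha, 3\alpha)$.
\item
\label{KR2}
$(\cos\theta - \cos\alpha)\, K(\theta) = \sum_n \sigma(n) e^{in\theta}$.
\item
\label{KR3}
$0 \leq \eta(n) \leq k(n) \leq 1$ for every $n$, and $k(n) = 0$ if $\card{n} \geq h-1$. Moreover
$$
\eta(0) = k(0) = 1, \qquad \eta(1) = k(1) = \cos\alpha.
$$
\item
\label{KR4}
If $1 \leq j \leq h-1$, then $\sigma(h-j) \leq j\,\sigma(1)$ and $k(h-j) \leq \frac13 (j^3 - j)\,\sigma(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{IdV}, the function $H$ is a positive multiple of $(\cos\theta - \cos 3\alpha)\card{V}^2$. Hence $H$, like $K$, is a real even function, so that $\eta$ and $k$ are real and even. This also gives \eqref{KR1}.

The symmetry of $u$ gives $u(n+h) = u(-n)$, and likewise for $v$. Therefore
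\begin{equation}
\label{Fold}
(1 + e^{-ih\theta})\, U = \sum_n u(\card{n}) e^{in\theta}, \qquad
(1 + e^{-ih\theta})\, V = \sum_n v(\card{n}) e^{in\theta}.
\end{equation}
Multiplying the conjugate of \eqref{IdU} by $2U/h$, we obtain \eqref{KR2}.

Now multiply \eqref{IdV} by $\overline{U}$, multiply the conjugate of \eqref{IdU} by $V$, and subtract:
$$
\lambda\, V\overline{U} = \frac{b\lambda}{4}\, U\overline{U} - \frac{\sin\alpha}{2}\,(1 + e^{-ih\theta})\, V.
$$
In view of \eqref{Fold}, this means that
\begin{equation}
\label{Difference}
\eta(n) = k(n) - \frac{4\sin\alpha}{b\lambda h}\, v(\card{n}).
\end{equation}
Thus $\eta(n) \leq k(n)$, with equality for $n = 0$ and $n = 1$. Also $\eta(n) \geq 0$, since $U$ and $V$ have nonnegative coefficients. We have $k(0) = (2/h)\sum u(n)^2 = 1$, and $k(n) \leq k(0)$ because $K \geq 0$. The constant term in \eqref{KR2} reads $k(1) - \cos\alpha = 0$. The support of $u$ shows that $k(n) = 0$ if $\card{n} \geq h-1$. This proves \eqref{KR3}.

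Finally, $u(l) \leq l \sin\alpha$ for $l \geq 0$, and $\sigma(1) = (\sin^2\alpha)/h$. Hence $\sigma(h-j) = \sigma(j) \leq j\,\sigma(1)$, and
$$
k(h-j) = \frac{2}{h} \sum_{l} u(l)\,u(l+h-j) = \frac{2}{h} \sum_{l=0}^{j} u(l)\,u(j-l)
\leq 2\sigma(1) \sum_{l=0}^{j} l(j-l) = \frac{j^3-j}{3}\, \sigma(1),
$$
which is \eqref{KR4}.
\end{proof}

\begin{remark*}
The polynomial $K$ is the Fej\'er--Korovkin kernel, which occurs in the bounds of Serre and J. Oesterl\'e for the number of points \cite{SerreBook}. By Lemma \ref{UV}, \eqref{Fold} and \eqref{Difference}, the difference $K - H$ is a positive multiple of
$$
\frac{1 + \cos h\theta}{(\cos\theta - \cos\alpha)(\cos\theta - \cos 3\alpha)}\, .
$$
This last polynomial is not new either. It underlies the result of Duursma and Enjalbert on the interval $(\pi/h, 3\pi/h)$ quoted in the introduction, and it is a periodic analogue of an extremal function of B. F. Logan \cite{Logan}. What matters below is its decomposition into the two pieces $K$ and $-H$, each of which has the right sign outside a gap, so that they can be translated separately.
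\end{remark*}

\subsection{Upper bounds}
\label{subsec_upper}

\begin{theorem}
\label{Gap}
Let $h \geq 4$ be an integer, and let $A/\FF_q$ be an abelian variety of dimension $g$ such that $N_n \geq 0$ for $1 \leq n \leq h-1$, for instance a Jacobian. If some open arc of length $6\pi/h$ contains no angle of $A$, then
$$
g \leq c_q^{6} \cos(\pi/h)\, q^{(h-1)/2}.
$$
\end{theorem}

\begin{proof}
Let $\theta_0$ be the centre of the arc, and put
$$
\tau = \frac{\sigma(1)}{\cos\alpha}, \qquad \nu = 1 + \cos\alpha + \tau, \qquad
\Phi(\theta) = (1 + \cos\theta)\, K(\theta) - \nu\, H(\theta - \theta_0).
$$
By Lemma \ref{Kernels}\eqref{KR1}, we have $\Phi(\theta_j) \geq 0$ for every $j$. By Lemma \ref{Kernels}\eqref{KR2}, the coefficients of $(1+\cos\theta)K$ are
$$
\kappa(n) = (1 + \cos\alpha)\, k(n) + \sigma(n).
$$
Let $\varphi(n) = \kappa(n) - \nu\, \eta(n) \cos n\theta_0$. Then $\varphi(0) = -\tau$, and $\varphi(n) = 0$ if $n \geq h$. Applying \eqref{Explicit} to both terms of $\Phi$, we find
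\begin{equation}
\label{Basic}
\tau g \leq \sum_{n=1}^{h-1} \varphi(n)\, s_n .
\end{equation}

(a) \emph{If $n \geq 1$, then $0 \leq \varphi(n) \leq 2\kappa(n)$.}
It is enough to see that $0 \leq \nu\,\eta(n) \leq \kappa(n)$. Since $0 \leq \eta(n) \leq k(n)$, this will follow from
$$
\tau\, \eta(n) \leq \sigma(n).
$$
For $n = 1$ the two sides are equal, and for $n \geq h-1$ the left hand side is zero. If $2 \leq n \leq h-2$, then
$$
\sigma(n) \geq \sigma(2) = 2\tau \cos^2\alpha \geq \tau \geq \tau\,\eta(n),
$$
because $\alpha \leq \pi/4$.

\medskip

(b) \emph{Let $P = (1+x)^2/(1-x)^4$. Then $g \leq (1+x^2)(2P-1) \cos\alpha \; q^{(h-1)/2}$.}
We have $\varphi(h-1) = \sigma(1)$, and Lemma \ref{Kernels}\eqref{KR4} gives
$$
\kappa(h-j) \leq \frac{2j^3 + j}{3}\, \sigma(1) \quad (1 \leq j \leq h-1),
\qquad \text{while} \qquad
\sum_{j \geq 1} \frac{2j^3+j}{3}\, x^{j-1} = P .
$$
Thanks to (a), we may insert \eqref{OneSided} in \eqref{Basic}, and we obtain
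$$
\tau g \leq (1+x^2)\, q^{(h-1)/2} \sum_{j=1}^{h-1} \varphi(h-j)\, x^{j-1}
\leq (1+x^2)\, q^{(h-1)/2}\, \sigma(1)\, \bigl( 1 + 2(P-1) \bigr).
$$
Dividing by $\tau$, we get (b).

\medskip

(c) \emph{We have $(1+x^2)(2P-1) \leq c_q^6$.}
Indeed, $1/P \geq (1-x)^6 \geq 1 - 6x$, whence $2P - 1 \leq (1+6x)P$. Furthermore
$$
(1+x^2)(1+6x) \leq (1+x)^6 \leq \frac{(1+x)^4}{(1-x)^2} = \frac{c_q^6}{P}\, .
$$
The theorem follows from (b) and (c).
\end{proof}

If $0 < \delta < 2\pi$, the integer $h = \lceil 6\pi/\delta \rceil$ satisfies $h \geq 4$, $6\pi/h \leq \delta$ and $h - 1 < 6\pi/\delta$. Hence:

\begin{corollary}
\label{GapDelta}
Let $A/\FF_q$ be an abelian variety of dimension $g$ satisfying \eqref{CondB}. If some open arc of length $\delta$, with $0 < \delta < 2\pi$, contains no angle of $A$, then $g \leq c_q^6\, q^{3\pi/\delta}$. \qed
\end{corollary}

\begin{remarks*}
(i) The exponent and the factor $\cos(\pi/h)$ in Theorem \ref{Gap} cannot be improved in general. If $q = 2q_0^2$ with $q_0 \geq 2$ a power of $2$, the Suzuki curve over $\FF_q$ has genus $q_0(q-1)$ and angles $\pm 3\pi/4$. If $q = 3q_0^2$ with $q_0 \geq 3$ a power of $3$, the Ree curve over $\FF_q$ has genus $\frac32 q_0(q-1)(q+q_0+1)$ and angles $\pm\pi/2$, $\pm 5\pi/6$; see \cite{Hansen}. The theorem applies with $h = 4$ and $h = 6$ respectively. In both cases the genus is equivalent to $\cos(\pi/h)\, q^{(h-1)/2}$ as $q \to \infty$, while $c_q \to 1$.

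(ii) For every $h$, the inequality $N_{h-1} \geq 0$ is needed by the method. Give to each of the $h$ odd multiples $\theta$ of $\alpha$ the mass $\cos\alpha - \cos\theta$, as in Oesterl\'e's extremal configuration. This positive measure vanishes on $(-3\alpha, 3\alpha)$, and the integral of $\cos n\theta$ against it is $\leq 0$ for $1 \leq n \leq h-2$. So all its positive multiples satisfy \eqref{OneSided} in that range.
\end{remarks*}

A morphism of small degree to the projective line bounds $s_n$ on both sides, and then a gap three times shorter is enough. In this case the argument is the classical one for gaps between zeros of zeta functions; compare \cite{GG}, and \cite{FR} for hyperelliptic curves.

\begin{proposition}
\label{Gonal}
Let $h \geq 4$ and $\gamma \geq 2$ be integers. Let $C/\FF_q$ be a curve of genus $g$ with a nonconstant morphism to $\PP^1$, defined over $\FF_q$, of degree at most $\gamma$. If some open arc of length $2\pi/h$ contains no angle of $C$, then
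$$
g \leq c_q^3\, \frac{\gamma-1}{2}\, q^{h/2}.
$$
\end{proposition}

\begin{proof}
Since $0 \leq N_n \leq \gamma(q^n+1)$, we have $\card{s_n} \leq (\gamma-1)(1+x^2)\, q^{n/2}$. The function
$$
\Psi(\theta) = (1+\cos\theta)(\cos\theta - \cos\alpha)\, K(\theta)/\sigma(1)
$$
is $\leq 0$ outside $(-\alpha, \alpha)$. By \eqref{IdU}, we have $(\cos\theta - \cos\alpha)^2 K(\theta) = \sigma(1)(1 + \cos h\theta)$. Together with Lemma \ref{Kernels}\eqref{KR2}, this gives
$$
\Psi(\theta) = 1 + \cos h\theta + 2(1+\cos\alpha) \sum_{n=1}^{h-1} \frac{\sigma(n)}{\sigma(1)} \cos n\theta .
$$
For $1 \leq j \leq h-1$, the coefficient of $\cos (h-j)\theta$ lies between $0$ and $4j$. If $\theta_0$ is the centre of the arc, the left hand side of \eqref{Explicit} is $\leq 0$ for $F = \Psi$, and so
$$
2g \leq (\gamma-1)(1+x^2)\, q^{h/2} \Bigl( 1 + \sum_{j \geq 1} 4j\, x^j \Bigr)
= (\gamma-1)(1+x^2)\, c_q^2\, q^{h/2}.
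$$
It remains to notice that $1 + x^2 \leq c_q$.
\end{proof}

\subsection{Lower bounds}
\label{subsec_lower}

As in \cite[\S 2]{EHR}, we take Hermitian curves and regard them over a small field. Let $r \geq 1$ and $Q = q^r$, and let $X_r$ be the curve over $\FF_q$ with affine equation
$$
y^Q + y = z^{Q+1}.
$$
Its genus is $Q(Q-1)/2 \geq q^{2r-2}$, and it is maximal over $\FF_{Q^2}$, see \cite[\S 6.4]{Stichtenoth}. In other words, its angles satisfy $e^{2ir\theta} = -1$. Denote by $\norm{a}$ the distance from a real number $a$ to $\ZZ$. The distance from $\theta_0$ to the odd multiples of $\pi/2r$ is $(\pi/r)(\frac12 - \norm{r\theta_0/\pi})$. Hence the open arc with centre $\theta_0$ and length $\delta$ contains no angle of $X_r$ as soon as
\begin{equation}
\label{Avoid}
\Bigl\lVert \frac{r\theta_0}{\pi} \Bigr\rVert + \frac{r\delta}{2\pi} \leq \frac12 \, .
\end{equation}
The same is true of any curve covered by $X_r$ over $\FF_q$, since its angles are among those of $X_r$. This applies to the following double cover $Y_r$ of $\PP^1$, of genus $\lfloor Q/2 \rfloor$:
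$$
\begin{array}{lll}
w^2 = y^Q + y, & \text{with } w = z^{(Q+1)/2}, & \text{if $q$ is odd}, \\[2pt]
w^2 + w = z^{Q+1}, & \text{with } w = y + y^2 + y^4 + \dots + y^{Q/2}, & \text{if $q$ is even}.
\end{array}
$$
Recall that $G_q(I)$ is the largest genus of a curve over $\FF_q$ with no angle in $I$. We write $G_{q,\gamma}(I)$ for the same maximum, taken over the curves with a nonconstant $\FF_q$-morphism to $\PP^1$ of degree at most $\gamma$.

\begin{theorem}
\label{Order}
Let $I$ be the open arc with centre $\theta_0$ and length $\delta$, where $0 < \delta \leq \pi/6$.
\begin{enumerate}
\item
\label{OR1}
For every $q$ and every $\theta_0$,
$$
\frac{\pi}{3\delta} - 4 \leq \log_q G_q(I) \leq \frac{3\pi}{\delta} + 6 \log_q c_q .
$$
\item
\label{OR2}
If $q$ and $\theta_0$ are fixed, then
$$
2\pi \leq \liminf_{\delta \to 0} \, \delta \log_q G_q(I) \leq \limsup_{\delta \to 0} \, \delta \log_q G_q(I) \leq 3\pi .
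$$
\item
\label{OR3}
If $q$, $\theta_0$ and $\gamma \geq 2$ are fixed, then
$$
\lim_{\delta \to 0} \, \delta \log_q G_{q,\gamma}(I) = \pi .
$$
\end{enumerate}
\end{theorem}

\begin{proof}
The upper bounds are given by Corollary \ref{GapDelta}, and by Proposition \ref{Gonal} with $h = \lceil 2\pi/\delta \rceil$.

Let $r_0 = \lfloor \pi/6\delta \rfloor \geq 1$. If $\norm{a} > 1/3$, then $\norm{2a} < 1/3$. So one of the integers $r = r_0$ and $r = 2r_0$ satisfies $\norm{r\theta_0/\pi} \leq 1/3$. Since $r\delta/2\pi \leq 1/6$, the inequality \eqref{Avoid} holds, and $\log_q G_q(I) \geq 2r_0 - 2$. This proves \eqref{OR1}.

Now let $0 < \varepsilon < 1/2$. The set of integers $r \geq 1$ such that $\norm{r\theta_0/\pi} \leq \varepsilon$ has bounded gaps. This is clear if $\theta_0/\pi$ is rational, and otherwise it follows from the minimality of irrational rotations. For small $\delta$, let $r$ be the largest element of this set not exceeding $(1-2\varepsilon)\pi/\delta$. Then \eqref{Avoid} holds, and $r\delta \to (1-2\varepsilon)\pi$ as $\delta \to 0$. The curves $X_r$ and $Y_r$ show that
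$$
\log_q G_q(I) \geq 2r - 2, \qquad \log_q G_{q,\gamma}(I) \geq r - 2,
$$
and we obtain \eqref{OR2} and \eqref{OR3} by letting $\varepsilon$ tend to $0$.
\end{proof}

\begin{remark*}
The constant $2\pi$ in \eqref{OR2} is not always the truth. The Suzuki and Ree curves are defined over the prime field. Take $\theta_0 = 0$, and regard over $\FF_q$ those attached to $\FF_{q^r}$, with $r$ odd. They leave gaps of length $3\pi/2r$ and $\pi/r$ around the origin. Hence the lower limit in \eqref{OR2} is at least $9\pi/4$ if $q$ is an odd power of $2$, and at least $5\pi/2$ if $q$ is an odd power of $3$.
\end{remark*}

\section{Completely decomposable Jacobians}
\label{sec_split}

\subsection{The angles of elliptic curves}
\label{subsec_elliptic}

An angle $\theta$ of an elliptic curve over $\FF_q$ satisfies $2q^{1/2}\cos\theta \in \ZZ$. The mean spacing of the solutions of this condition is of order $q^{-1/2}$, but they are much sparser near the origin.

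\begin{lemma}
\label{EllipticGap}
There is an open arc of length $2^{-1/2} q^{-1/4}$ on which $2q^{1/2}\cos\theta$ takes no integer value. If $q$ is a square, there is one of length $q^{-1/4}$.
\end{lemma}

\begin{proof}
Write $2q^{1/2} = m + \xi$, with $m \in \ZZ$ and $0 \leq \xi < 1$. For $\card{y} < 2q^{1/4}$, let
$$
\vartheta(y) = 2 \arcsin \frac{y}{2q^{1/4}}\, , \quad \text{so that} \quad
2q^{1/2} \cos\vartheta(y) = m + \xi - y^2 \quad \text{and} \quad \vartheta'(y) \geq q^{-1/4}.
$$
The number $\xi - y^2$ is not an integer if $y$ belongs to one of the intervals
$$
\bigl( -\sqrt{\xi}, \sqrt{\xi}\, \bigr), \qquad \bigl( \sqrt{\xi}, \sqrt{1+\xi}\, \bigr).
$$
If $\xi \geq 1/8$, the first has length at least $2^{-1/2}$. The length of the second is a decreasing function of $\xi$, equal to $1$ for $\xi = 0$ and to $2^{-1/2}$ for $\xi = 1/8$. The image under $\vartheta$ of one of them contains an arc as required.
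\end{proof}

Recall that $g_q^{*}$ is the largest dimension of a product of elliptic curves over $\FF_q$ satisfying \eqref{CondB}. The numbers $B_n$ are isogeny invariants, so $g_q \leq g_q^{*}$. Corollary \ref{GapDelta} and Lemma \ref{EllipticGap} give at once:

\begin{theorem}
\label{Split}
For every prime power $q$,
\begin{equation}
\label{BoundI}
\tag{\textbf{I}}
g_q \leq g_q^{*} \leq c_q^{6}\, q^{3\pi\sqrt{2}\, q^{1/4}} .
\end{equation}
If $q$ is a square, the constant $3\pi\sqrt{2}$ can be replaced by $3\pi$. \qed
\end{theorem}

\subsection{Large products satisfying the positivity conditions}
\label{subsec_virtual}

We now go in the opposite direction. The first step is a quadrature formula with nonnegative weights. Deriving such formulas from a separation argument and Bernstein's inequality is a known technique, see for instance \cite{MNW}. The inequality in question says that $\norm{F'}_1 \leq L \norm{F}_1$ for a trigonometric polynomial $F$ of degree at most $L$, where $\norm{\cdot}_1$ is the norm of $L^1(\RR/2\pi\ZZ)$; see \cite[Ch. X, \S 3]{Zygmund}.

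\begin{lemma}
\label{Quadrature}
Let $\Theta$ be a nonempty finite subset of $[0,\pi]$, such that every open arc disjoint from $\Theta \cup (-\Theta)$ has length at most $\delta$. Let $L \geq 1$ be an integer with $L\delta < 2\sqrt{2}$. Then there are real numbers $w_\theta \geq 0$ such that
$$
\sum_{\theta \in \Theta} w_\theta = 1, \qquad
\sum_{\theta \in \Theta} w_\theta \cos n\theta = 0 \quad (1 \leq n \leq L).
$$
\end{lemma}

\begin{proof}
Assume the contrary. Then the origin of $\RR^L$ is outside the convex hull of the points $(\cos\theta, \dots, \cos L\theta)$, $\theta \in \Theta$, and a separating hyperplane provides a real polynomial $F(\theta) = \sum_{n=1}^{L} a_n \cos n\theta$ which is $> 0$ on $\Theta \cup (-\Theta)$. The set where $F < 0$ is a finite disjoint union of open arcs $(\beta, \beta')$, with $\beta' - \beta \leq \delta$ and $F(\beta) = F(\beta') = 0$. On each of them, two integrations by parts give
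$$
-\int_\beta^{\beta'} F(\theta)\, d\theta = \frac12 \int_\beta^{\beta'} (\theta - \beta)(\beta' - \theta)\, F''(\theta)\, d\theta
\leq \frac{\delta^2}{8} \int_\beta^{\beta'} \max(F''(\theta), 0)\, d\theta .
$$
We add these inequalities. Since $F$ and $F''$ have mean value zero, we get
$$
\frac12 \norm{F}_1 \leq \frac{\delta^2}{16} \norm{F''}_1 \leq \frac{L^2\delta^2}{16} \norm{F}_1 .
$$
As $F \neq 0$, this contradicts $L\delta < 2\sqrt{2}$.
\end{proof}

The next lemma is a rough form of the estimates for $B_n$ in \cite[Lem. 2.1]{EHKPWZ} and \cite[\S 3]{AHL}, with a bound for the sums $s_d$ in the place of $2g$.

\begin{lemma}
\label{Places}
Let $A/\FF_q$ be an abelian variety, and let $n \geq 2$. If $\card{s_d} \leq T$ for every divisor $d$ of $n$, and if $q^{n/2} \geq 3T + 2$, then $B_n \geq 0$.
\end{lemma}

\begin{proof}
Since $\sum_{d \mid n} \mu(n/d) = 0$ and $\sum_{1 \leq d \leq n/2} q^d \leq 2q^{n/2}$, we have
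\begin{align*}
nB_n &= \sum_{d \mid n} \mu(n/d) (q^d - q^{d/2} s_d) \\
&\geq q^n - T q^{n/2} - (1+T) \sum_{1 \leq d \leq n/2} q^d
\ \geq\ q^{n/2} (q^{n/2} - 3T - 2). \qedhere
\end{align*}
\end{proof}

\begin{theorem}
\label{Virtual}
If $q \geq 625$, then
\begin{equation}
\label{BoundII}
\tag{\textbf{II}}
g_q^{*} \geq \tfrac{1}{10}\, q^{\frac12 q^{1/4}} .
\end{equation}
More precisely, some product of ordinary elliptic curves over $\FF_q$ of at least this dimension satisfies \eqref{CondB}.
\end{theorem}

\begin{proof}
Let $\calT$ be the set of integers $t$ prime to $q$ with $\card{t} \leq 2q^{1/2}$. It has at most $4q^{1/2}$ elements. Each $t \in \calT$ is the trace of an ordinary elliptic curve $E_t$ over $\FF_q$, by \cite[Th. 4.1]{Waterhouse}. The angles of $E_t$ are $\pm\beta_t$, where $\beta_t \in [0,\pi]$ and $2q^{1/2}\cos\beta_t = t$.

\medskip

(a) \emph{Every open arc containing none of the angles $\pm\beta_t$ has length at most}
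$$
\delta = 4\,(2q^{1/2} - 1)^{-1/2}.
$$
Let $\theta \in [0,\pi]$. The number $2q^{1/2}\cos\theta$ is an endpoint of a closed interval of length $2$ contained in $[-2q^{1/2}, 2q^{1/2}]$. This interval contains two consecutive integers, and therefore some $t \in \calT$. If $\rho = \card{\theta - \beta_t}$, then $\rho \leq \theta + \beta_t \leq 2\pi - \rho$, and
$$
2 \sin^2 \frac{\rho}{2} \leq 2 \sin\frac{\theta + \beta_t}{2} \sin\frac{\rho}{2}
= \card{\cos\theta - \cos\beta_t} \leq q^{-1/2}.
$$
Hence $\rho \leq 2\tan(\rho/2) \leq \delta/2$. By symmetry, every point of the circle is within $\delta/2$ of some $\pm\beta_t$, and we apply this to the centre of the arc.

\medskip

(b) \emph{The construction.}
Put $z = q^{1/4} \geq 5$, so that $2\sqrt{2}/\delta = (z^2 - \frac12)^{1/2}$. Let $L$ be the largest integer strictly less than this number, and let $R = q^{(L+1)/2}$. Then
$$
L + 1 \geq \bigl( z^2 - \tfrac12 \bigr)^{1/2} \geq z - \frac{1}{2z}\, ,
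$$
and in particular $L + 1 \geq 5$. Since $q^{-1/(4z)} = z^{-1/z} \geq e^{-1/e} > 2/3$, we have
\begin{equation}
\label{SizeR}
R \geq q^{5/2} \quad \text{and} \quad R \geq \tfrac23\, q^{z/2}.
\end{equation}
Lemma \ref{Quadrature}, applied to the angles $\beta_t$, provides weights $w_t$, for $t \in \calT$. Let $M = 2R/13$, and define
$$
A = \prod_{t \in \calT} E_t^{e_t}, \qquad
e_t = \begin{cases} \lfloor M w_t \rfloor & \text{if } t > 0, \\ \lceil M w_t \rceil & \text{if } t < 0. \end{cases}
$$
The dimension $g$ of $A$ satisfies $\card{g - M} \leq 4q^{1/2} \leq 4R/q^2 \leq R/1000$. It follows that
\begin{equation}
\label{SizeG}
g \geq \tfrac{3}{20} R \quad \text{and} \quad 6g + 2 \leq R .
\end{equation}
By \eqref{SizeR} and \eqref{SizeG}, the dimension $g$ is at least the right hand side of \eqref{BoundII}.

\medskip

(c) \emph{The variety $A$ satisfies \eqref{CondB}.}
By the choice of the weights,
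$$
s_n = 2 \sum_{t \in \calT} (e_t - M w_t) \cos n\beta_t \quad \text{for} \quad 1 \leq n \leq L.
$$
For $n = 1$ every term is $\leq 0$, because of the direction in which we have rounded. Thus $B_1 = N_1 \geq q+1$. The same formula shows that $\card{s_n} \leq 8q^{1/2}$ for $1 \leq n \leq L$. Since $q \geq 24 q^{1/2} + 2$, Lemma \ref{Places} with $T = 8q^{1/2}$ gives $B_n \geq 0$ for $2 \leq n \leq L$. Finally, if $n > L$, then $q^{n/2} \geq R \geq 6g+2$, and Lemma \ref{Places} applies with $T = 2g$.
\end{proof}

\begin{remark*}
The passage from $q^{1/2}$ to $q^{1/4}$ has a classical counterpart. A quadrature formula on a segment, with nonnegative weights and $m$ equally spaced nodes, can be exact only up to a degree of order $m^{1/2}$, as S. Bernstein showed \cite{Bernstein}. Here the nodes are the traces.
\end{remark*}

\subsection{Comparison with earlier bounds}
\label{subsec_compare}

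The estimates to be compared are \eqref{BoundI}, \eqref{BoundII}, and the bound of \cite[Cor. 1.4]{EHR}:
\begin{equation}
\label{BoundIII}
\tag{\textbf{III}}
g_q \leq 510\, q^{8q^{1/2}+3} \log q .
\end{equation}

(i) The bound \eqref{BoundI} is smaller than \eqref{BoundIII} for every $q \geq 4$. Indeed, the difference of the exponents, $8q^{1/2} + 3 - 3\pi\sqrt{2}\, q^{1/4}$, increases for $q \geq 4$, and its value at $q = 4$ is $19 - 6\pi > 0.15$. Moreover $c_q$ decreases, and $c_4^6 = 729 < 510 \cdot 4^{0.15} \log 4$. For the two remaining fields, direct computations give much better results than either bound: $g_2 = 26$ by \cite{DE}, and $g_3 \leq 2085$ by \cite[\S 3]{EHR}.

\medskip

(ii) The proof of \eqref{BoundIII} goes through the inequality $g \leq 23 s^2 q^{2s} \log q$ for a curve with at most $s$ distinct angles in $[0,\pi]$. Hermitian curves show that the factor $q^{2s}$ is necessary \cite[\S 2]{EHR}. So no bound depending only on the number of angles could give \eqref{BoundI}.

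\medskip

(iii) Let $C$ be a curve of large genus $g$ over a number field, whose Jacobian is isogenous over that field to a product of elliptic curves. If $C$ has good reduction at a prime of norm $q$, then $g \leq g_q$. By \eqref{BoundI}, the curve $C$ has bad reduction at every prime of norm at most $c\,(\log g/\log\log g)^4$, where $c > 0$ is an absolute constant. The bound \eqref{BoundIII} gives this statement with the exponent $2$ instead of $4$.

\medskip

(iv) We do not claim that the varieties of Theorem \ref{Virtual} are isogenous to Jacobians. The curves with completely decomposable Jacobian that we know of have genus bounded by a polynomial in $q$, and $g_q$ may well be much smaller than $g_q^{*}$. What \eqref{BoundII} shows is that a proof of $\log_q g_q = o(q^{1/4})$ would have to use some property of Jacobians other than \eqref{CondB}.

\end{document}
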